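# Counting Distinct Elements under Continual Observation with Optimal Error and Optimal Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the memory needed to release the number of distinct items after every update of a length-$T$ stream of insertions and deletions, under item-level differential privacy. The optimal worst-case additive error is $\tilde\Theta(T^{1/3})$. Known mechanisms use about $T^{1/3}$ bits to reach it, even when they may also err by a factor $1\pm\eta$. We show that $\mathrm{poly}(\log T/\eta)$ bits suffice. The same mechanism reaches the optimal error $\tilde O(\sqrt T)$ under pure differential privacy. It is built from a general low-memory method for answering counting queries on a changing database.

We then consider streams in which each item enters or leaves at most $w$ times, where the optimal error drops to $\tilde\Theta(\sqrt w)$. For $2\le w\le T^{2/3-\Omega(1)}$, we prove that $\tilde\Theta(T/w)$ bits are necessary and sufficient for this error. In particular, polylogarithmic error requires nearly linear memory, even if accuracy is needed only when each item is inserted and deleted at most once. Earlier memory lower bounds for this problem did not exceed $T^{1/3}$.

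## 1 Introduction

Services that monitor sensitive activity must publish up-to-date statistics while protecting their users, and often cannot store the data they see. Differential privacy under continual observation [DMNS06, DNPR10, CSS11] addresses the first constraint, and streaming algorithms address the second. Counting distinct elements is a basic problem for both. Jain, Kalemaj, Raskhodnikova, Sivakumar and Smith [JKRSS23] found its optimal item-level private error in the turnstile model, where items can be inserted and deleted. They asked whether accurate private mechanisms can also have low memory. We answer this question for item-level privacy.

A stream $x$ has $T$ entries. Each is an insertion $+u$ or a deletion $-u$ of an item $u$ from a universe $\mathcal U$, or the empty update $\bot$. Let $c_u(t)$ be the number of insertions of $u$ minus the number of its deletions in the first $t$ entries. A stream is *strict* if no count is ever negative. It is in the *likes model* if all counts stay in $\{0,1\}$.

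**Definition 1.1 (CountDistinct and accuracy).** Let $F(t)=|\{u:c_u(t)>0\}|$ and $N(t)=|\{u:c_u(t)\neq0\}|$. A mechanism for $\mathsf{CountDistinct}$ outputs a number $a[t]$ after reading entry $t$. It is *$(\eta,\alpha)$-accurate* on $x$ if, with probability at least $0.99$,
$$|a[t]-F(t)|\le \eta N(t)+\alpha\qquad\text{for all }t\in[T].$$

On strict streams $N=F$, so this is the usual mixed multiplicative and additive guarantee.

**Definition 1.2 (Item-level privacy).** Two streams are *item-neighbors* if one results from the other by turning some of the entries of a single item into $\bot$. A mechanism $\mathcal M$ is *$(\varepsilon,\delta)$-item-level-DP* if $\Pr[\mathcal M(x)\in E]\le e^\varepsilon\Pr[\mathcal M(x')\in E]+\delta$ for all item-neighbors $x,x'$ and all sets $E$ of output sequences.

As in [JKRSS23], the stream is fixed in advance. Privacy must hold on all streams, even when accuracy is promised only on some.

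**Definition 1.3 (Flippancy).** The *flippancy* of $u$ is the number of times $t\in[T]$ at which exactly one of $c_u(t-1)$ and $c_u(t)$ is positive. (This exceeds the flippancy of [JKRSS23] by at most one.)

The *memory* of a mechanism is the number of bits it stores. It cannot reread its past outputs. We assume $|\mathcal U|\le T^{O(1)}$ and $\varepsilon,\eta\ge1/T$. A tilde hides factors polylogarithmic in $T$.

### 1.1 Our results

Table 1 summarizes the results.

| Accuracy required on | Optimal additive error | Previous memory bounds | This paper |
|---|---|---|---|
| all streams | $\tilde\Theta(T^{1/3})$ | $\tilde O(T^{1/3})$ [CEM+25] | $\mathrm{polylog}\,T$ (Thm. 1.4) |
| strict streams with flippancies at most $w$ | $\tilde\Theta(\sqrt w)$ | $\mathrm{poly}(T)$ [JKRSS23]; $\tilde\Omega(\sqrt w)$ [ELM26] | $\tilde\Theta(T/w)$ (Thms. 1.5, 1.6) |

*Table 1: Memory needed for optimal additive error, for $\varepsilon=1$, $\delta=T^{-2}$, $\eta=1/10$ and $2\le w\le T^{2/3-\Omega(1)}$. The lower bound of [ELM26] also requires accuracy when $\sqrt w$ items violate the promise.*

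Our main result is that the optimal worst-case error can be reached in polylogarithmic memory.

**Theorem 1.4 (Upper bound for all streams).** For all $\varepsilon,\eta\le1$, $\delta\in[0,1/e]$ and sufficiently large $T$, there is an $(\varepsilon,\delta)$-item-level-DP mechanism for $\mathsf{CountDistinct}$ that uses $\mathrm{poly}(\log T/\eta)$ bits of memory and is $(\eta,\alpha)$-accurate on all streams, where
$$\alpha=\mathrm{poly}\Big(\frac{\log T}{\eta}\Big)\cdot\begin{cases}\big(T\ln(1/\delta)/\varepsilon^2\big)^{1/3}&\text{if }\delta>0,\\[2pt](T/\varepsilon)^{1/2}&\text{if }\delta=0.\end{cases}$$
Its expected time per update is $\mathrm{poly}(\log T/\eta)$.

Both additive terms match, up to logarithmic factors, the lower bounds that [JKRSS23] proved for unlimited memory. Those bounds reduce from releasing marginals with constant error, so they continue to hold when $\eta\le1/10$. The same is true of their $\tilde\Omega(\sqrt w)$ bound for flippancy $w\le T^{2/3}$.

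The next two theorems show that the smaller error available on low-flippancy streams is far more expensive.

**Theorem 1.5 (Upper bound for bounded flippancy).** Let $\varepsilon,\eta\le1$, $\delta\in(0,1/T]$, $w\in[T]$, and let $T$ be sufficiently large. For some $P=\mathrm{poly}(\log(1/\delta)/(\varepsilon\eta))$, there is an $(\varepsilon,\delta)$-item-level-DP mechanism with $(T/w+\sqrt w)P$ bits of memory that is $(\eta,\sqrt wP)$-accurate on every strict stream in which at most $\sqrt w$ items have flippancy above $w$.

**Theorem 1.6 (Lower bound).** There is a constant $c>0$ such that the following holds for sufficiently large $T$. Let $|\mathcal U|\ge T^3$, $2\le w\le\alpha^2$ and $\alpha\le c(T/\log^2T)^{1/3}$. Suppose a $(1,T^{-2})$-item-level-DP mechanism is $(1/10,\alpha)$-accurate on all streams in the likes model whose flippancies are at most $w$. Then its memory is
$$\Omega\Big(\frac{Tw}{\alpha^4\log^4T}\Big).$$

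For $w=T^\theta$, the memory needed for optimal error is therefore $\tilde\Theta(T^{1-\theta})$ if $\theta<2/3$, and polylogarithmic if $\theta\ge2/3$. The exponent jumps from $1/3$ to $0$ at $\theta=2/3$. Taking $w=2$ shows that every mechanism with the flippancy-dependent guarantee of [JKRSS23] needs $T/\mathrm{polylog}\,T$ bits.

**Variants of the model.** The accuracy and memory bounds of Theorem 1.4 hold with $F$ replaced by $\sum_ug(c_u(t))$, for any predicate $g$ with $g(0)=0$ that is computable in small space. Examples are $N(t)$ and the number of items with count at least $k\ge1$.

Our upper bounds include random seeds and scratch space, and use no cryptographic assumptions. They exclude an event of probability at most $2^{-T}$ on which some integer noise value is too long to store. Stopping on that event makes them worst-case bounds and adds $O(2^{-T})$ to $\delta$. The lower bound allows free access to a random string and to the current time, and charges only for the state kept between steps.

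### 1.2 Our techniques

**Upper bound techniques: passing knowledge to fresh samples.** Hashing reduces the problem to estimating, at $m$ checkpoints, the fraction of $n$ counters that are positive. Suppose we could inspect a fresh sample of $B$ counters at each checkpoint. Subsampling would reduce the privacy cost of each answer to $O(B/n)$, and $n\approx B\sqrt m$ would suffice. The count moves slowly, so $m\approx T/n$ checkpoints are enough, and this gives $n\approx T^{1/3}$.

However, a streaming algorithm that starts watching a counter late sees only its changes, and never its value. A sample kept from the start has the values, but it exposes the same few users again and again.

We let old samples teach young ones. A *model* gives each counter a distribution over its unknown offset, learned by multiplicative weights [HR10]. We never store these $n$ distributions. A model is described by a short list of the times and directions in which it was corrected. Any sample that has been watching since the first listed time can evaluate the model on its own counters.

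We keep a chain of $\log m$ models. Each is trained to imitate the previous one, and the first imitates the true data. Each link is checked by a separate sample using the sparse vector technique. Models further down are replaced more often, so that no sample ever issues more than polylogarithmically many corrections. Every sample, however long it lives, then has total privacy cost $O(B/n)$. The last model is rebuilt at each checkpoint and can be evaluated without any data.

Recursive training of a predictor on its mistakes comes from the work of Gribelyuk et al. on adversarially robust streaming [GLW+26a, GLW+26b]. Our contribution is a version in which every user affects the prediction for only one counter, and every test sees only a small random sample of counters. These two properties give item-level privacy at the optimal rate.

**Lower bound techniques.** By the fingerprinting method [BUV14, DSSUV15], accurate answers are slightly correlated with the activity of each participating item. An item that returns in $h\approx\alpha^2/w$ episodes can be traced unless the mechanism treats it specially. We plant one such item in $h$ blocks, each with about $T/(hw)$ other items. A small memory cannot notice it.

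The difficulty is that the correlation might be concentrated on rare events, such as the item being sampled. Constant statistical distance says nothing about these. We therefore plant the item in every dyadic interval of blocks, one interval at a time, and combine the resulting tail bounds.

### 1.3 Related work

For insertion-only streams, Epasto et al. [EMM+23] obtained polylogarithmic memory and additive error. For turnstile streams, Cummings et al. [CEM+25] gave the first sublinear-memory mechanism, with memory and additive error $\tilde O(T^{1/3})$. They state it for event-level privacy, which protects a single entry and is implied by item-level privacy. They showed that $\tilde\Omega(T^{1/3})$ bits are needed by their approach of blocklisting frequent items. Theorem 1.4 uses no blocklist. They also obtained memory and error $\tilde O(\sqrt w)$ when privacy, too, is required only on streams satisfying the promise. Theorem 1.5 adapts their subsampling, sparse recovery and random blocklist to flippancy, with privacy on all streams.

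Aamand, Chen and Silwal [ACS26] obtained polylogarithmic memory and additive error for event-level privacy, with a polylogarithmic multiplicative error.

Dinur et al. [DSWZ23] separated private from nonprivate memory under cryptographic assumptions. Epasto, Lyu and Manurangsi [ELM26] proved the first unconditional separation. If all but $k$ items have at most $w$ updates, and $\sqrt w\le k\le\alpha<\min(w,T^{1/3})$, they show that error $\alpha$ requires $\tilde\Omega(kw/\alpha^2)$ bits. Their bound concerns errors below $T^{1/3}$, so it is consistent with Theorem 1.4. In their whole range, $Tw/\alpha^4\ge kw/\alpha^2$, and Theorem 1.6 holds already for $k=0$. Our hard streams use the same insert-and-delete rounds as [JKRSS23, ELM26]. The single planted item is in the spirit of multiparty set disjointness [Jay09].

The robust algorithms of [GLW+26a, GLW+26b, GLL+26] estimate frequency moments on adaptively chosen turnstile streams. In particular, [GLW+26b] handles distinct elements in polylogarithmic memory. The goal there is accuracy against an adversary, rather than privacy of the stream.

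### 1.4 Broader impact, limitations, and open questions

Capping each user's contribution is a standard route to user-level privacy. Our results show that its memory cost is avoidable at the worst-case error, and unavoidable for the better error on low-flippancy streams. The results are theoretical. We have not optimized exponents, and the proof of Theorem 1.4 gives $O(\eta^{-16}\log^{15}T)$ bits.

**Intermediate errors.** Theorem 1.6 is tight for $\alpha=\tilde O(\sqrt w)$. We do not prove that it is tight for $\sqrt w\ll\alpha\ll T^{1/3}$.

**Adaptive streams.** We do not treat streams chosen in response to earlier outputs.

## 2 Additional background on differential privacy

A mechanism is *$\rho$-zCDP* if, on neighboring inputs, its output distributions have Rényi divergence of order $\xi$ at most $\xi\rho$ for every $\xi>1$.

**Lemma 2.1 ([BS16]).** An $\varepsilon$-DP mechanism is $(\varepsilon^2/2)$-zCDP, and zCDP parameters add under composition. A $\rho$-zCDP mechanism is $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$-DP. In particular, for $\varepsilon\le1$ and $\delta\le1/e$, it is $(\varepsilon,\delta)$-DP if $\rho\le\varepsilon^2/(16\ln(1/\delta))$.

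A *responder* holds the input and gives binary answers to a sequence of queries. For a sequence $\pi$ of queries and answers, let $W_x(\pi)$ be the probability that it gives these answers to these queries on input $x$. It is *$\varepsilon$-DP* if $W_x(\pi)\le e^\varepsilon W_{x'}(\pi)$ for all $\pi$ and all neighbors $x,x'$.

**Lemma 2.2 (Concurrent composition [VW21]).** Suppose an algorithm accesses its input only through arbitrarily interleaved queries to at most $k$ independent $\varepsilon$-DP responders. Then it is $k\varepsilon$-DP and $(k\varepsilon^2/2)$-zCDP.

*Proof.* Fix neighbors $x,x'$. For each responder, define
$$V=\frac{e^\varepsilon W_x-W_{x'}}{e^\varepsilon-1},\qquad V'=\frac{e^\varepsilon W_{x'}-W_x}{e^\varepsilon-1}.$$
These functions are nonnegative and equal $1$ on the empty sequence. Summing either over the last answer gives its value on the preceding sequence. So they define responders. We have $W_x=(e^\varepsilon V+V')/(e^\varepsilon+1)$, and symmetrically for $W_{x'}$. The whole interaction is thus a post-processing of $k$ independent $\varepsilon$-DP bits, each choosing between $V$ and $V'$. Apply composition and Lemma 2.1. ∎

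The next two tools are used only in Section 3.3.

**Lemma 2.3 (AboveThreshold; see [DR14]).** There is an $\varepsilon$-DP algorithm that stores $O(1)$ numbers, reads up to $T$ queries of sensitivity one, and may stop at any of them. Given a threshold $\theta$, with probability $1-\beta$ it neither stops at a value below $\theta-\Delta$ nor continues past a value above $\theta+\Delta$, where $\Delta=O(\log(T/\beta)/\varepsilon)$.

**Lemma 2.4 (Adaptive Gaussian noise).** Suppose integers $v_1,v_2,\dots$ are released in order with independent discrete Gaussian noise of parameter $\sigma^2$, and each is determined by the input and the earlier releases. If two inputs satisfy $\sum_i(v_i-v_i')^2\le\Delta^2$ along every history, then the two transcripts have Rényi divergence of order $\xi$ at most $\xi\Delta^2/(2\sigma^2)$.

*Proof.* One release has divergence at most $\xi(v_i-v_i')^2/(2\sigma^2)$ [CKS20]. Hence the $\xi$-th power of the likelihood ratio, multiplied by $\exp(-\xi(\xi-1)\sum_{i\le t}(v_i-v_i')^2/(2\sigma^2))$, is a supermartingale under the second input. Take expectations. ∎

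## 3 Item-level private mechanisms for CountDistinct

In Section 3.1 we build a mechanism for a general query release problem. We deduce Theorem 1.4 in Section 3.2 and prove Theorem 1.5 in Section 3.3.

### 3.1 Counting queries on a changing database

A database consists of $n\ge2$ counters in $\mathbb Z_q$, initially zero. An update adds a given value to a given counter. There are $m$ public checkpoints, and $y_i(j)$ is the value of counter $i$ at checkpoint $j$. Public predicates $g_1,\dots,g_m:\mathbb Z_q\to\{0,1\}$ are available as oracles. At checkpoint $j$ we must estimate $\frac1n\sum_ig_j(y_i(j))$. Two inputs are neighbors if they differ only in the updates to one counter.

**Theorem 3.1.** Let $d\ge1$, $m\le2^d$ and $\gamma,\beta\in(0,1/2]$. There is a number $B=\mathrm{poly}(d,\log q,1/\gamma,\log(1/\beta))$, not depending on $n$ or $m$, such that Algorithm 2

1. uses $\mathrm{poly}(B)\log n$ bits of memory;
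2. is $(3dmB/n)$-DP and $(9dmB^2/(2n^2))$-zCDP;
3. answers all $m$ queries within $\gamma$, with probability at least $1-\beta$.

Thus about $\sqrt m$ users suffice, up to logarithmic factors. This many are needed even with unlimited memory [BUV14].

We use the parameters
$$\tau=\frac1{\lceil3d/\gamma\rceil},\qquad K=\Big\lceil\frac{3\ln q}{\tau^2}\Big\rceil,\qquad R=(K+1)^2,\qquad Q=2(R+2^d),$$
$$\Gamma=\ln\frac{4d(Q+1)^2}{\beta},\qquad B=\Big\lceil\frac{16R\Gamma}{\tau^2}\Big\rceil.$$

**Definition 3.2 (Model).** A *model* is a list $L$ of pairs $(s,\sigma)$, where $s$ is a checkpoint and $\sigma\in\{\pm1\}$. It gives counter $i$ a distribution $\mu_i^L$ on $\mathbb Z_q$ and a prediction $h_j^L(i)\in[0,1]$:
$$\mu_i^L(z)\propto(1+\tau)^{\sum_{(s,\sigma)\in L}\sigma g_s(y_i(s)+z)},\qquad h_j^L(i)=\sum_{z\in\mathbb Z_q}\mu_i^L(z)\,g_j(y_i(j)+z).$$

**Remark 3.3.** Adding the same constant to $y_i(j)$ and to all the $y_i(s)$ only reindexes $z$. So $h_j^L(i)$ can be computed from the *changes* of counter $i$ since the earliest checkpoint in $L$.

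The mechanism keeps models $L_1,\dots,L_d$. We write $\mu_i^\ell$ and $h_j^\ell$ for the current distributions and predictions of $L_\ell$. Level $0$ is the truth: $\mu_i^0$ is the point mass at $0$, and $h_j^0(i)=g_j(y_i(j))$. Let $H_j^\ell=\frac1n\sum_ih_j^\ell(i)$.

Levels $\ell-1$ and $\ell$ are compared by an *auditor* $A_\ell$, which runs the sparse vector technique on a secret sample. Let $\mathrm{Geo}$ be the distribution on nonnegative integers with $\Pr[Z\ge z]=(1+\frac1{6R})^{-z}$ for integers $z\ge0$.

> **Algorithm 1: Auditor**
>
> On creation, draw $I_1,\dots,I_B\in[n]$ independently and uniformly, and draw $Z\sim\mathrm{Geo}$. On a query $f:[n]\to[-1,1]$:
> 1. If $\mathsf{Above}$ has already been answered $R$ times, answer $\mathsf{Below}$.
> 2. Otherwise draw $Y\sim\mathrm{Geo}$. If $\sum_bf(I_b)+Y\ge2\tau B+Z$, answer $\mathsf{Above}$ and redraw $Z$. If not, answer $\mathsf{Below}$.

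> **Algorithm 2: Counting queries in small memory**
>
> Create $A_1$ before the first update. At checkpoint $j$:
> 1. For $\ell=1,\dots,d$:
>    - (a) If $2^{d-\ell}$ divides $j-1$, or if $\ell\ge2$ and $L_{\ell-1}$ was reset or extended at this checkpoint, *reset* $L_\ell$. That is, empty it and, if $\ell<d$, replace $A_{\ell+1}$ by a new auditor.
>    - (b) While $|L_\ell|<K$: ask $A_\ell$ the queries $\sigma(h_j^{\ell-1}-h_j^\ell)$ for $\sigma=+1,-1$ in turn, stopping at the first $\mathsf{Above}$. If there is one, append that $(j,\sigma)$ to $L_\ell$. If both answers are $\mathsf{Below}$, leave the while loop.
> 2. Output $H_j^d$.

A query is sent as the description $(j,\sigma,L_{\ell-1},L_\ell)$, and the auditor evaluates it on its own sample. The lists are determined by the auditors' earlier answers.

**Lemma 3.4 (Workload).** In every execution, at most $dm$ auditors are created. Each answers $\mathsf{Above}$ fewer than $R$ times and receives at most $Q$ queries.

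*Proof.* At most one auditor is created per level and checkpoint. Consider an auditor at level $\ell\ge2$. It is created when $L_{\ell-1}$ is reset, and is replaced at the next reset. Its life therefore lies in an aligned block of $2^{d-\ell+1}$ checkpoints, and $L_{\ell-1}$ is extended at most $K$ times during it.

So $L_\ell$ is reset at most $K+2$ times in this period: once at the start, at most once at the middle of the block, and at most $K$ times because $L_{\ell-1}$ was extended. The list $L_1$ is reset at most twice in total. Between resets there are at most $K$ answers $\mathsf{Above}$, for a total of at most $K(K+2)<R$.

Each pass through the while loop asks at most two queries, and at most one pass per checkpoint has no $\mathsf{Above}$. This gives at most $2(R+m)\le Q$ queries. ∎

**Lemma 3.5 (Privacy of an auditor).** Each auditor is a $(3B/n)$-DP responder.

*Proof.* Fix a sequence of query descriptions and answers. We first claim that if every sum $\sum_bf(I_b)$ moves by at most $2k$, for an integer $k$, then the probability of these answers changes by a factor of at most $e^k$.

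At most $R$ values of $Z$ are used. Add $2k$ to each of them, and add $4k$ to the value $Y$ of each query answered $\mathsf{Above}$. This injection turns noise that produces the answers before the move into noise that produces them after it. It multiplies probabilities by at least $(1+\frac1{6R})^{-6kR}\ge e^{-k}$. The claim follows by symmetry.

Now let $x,x'$ differ in counter $i^*$. A query description defines functions on the two inputs that agree outside $i^*$. Let $k\sim\mathrm{Bin}(B,1/n)$ be the number of occurrences of $i^*$ in the sample. Replace each by an independent uniform index other than $i^*$. The new sample is uniform on $([n]\setminus\{i^*\})^B$ and independent of $k$, and each sum moves by at most $2k$.

With the new sample, the probability $W_0$ of the answers is the same on $x$ and $x'$. By the claim and Jensen's inequality,
$$W_x\le W_0\,\mathbb E[e^k]\le W_0e^{(e-1)B/n},\qquad W_{x'}\ge W_0\,\mathbb E[e^{-k}]\ge W_0e^{-B/n}.$$
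Hence $W_x\le e^{3B/n}W_{x'}$. ∎

**Lemma 3.6 (Accuracy of the auditors).** Write $\bar f=\frac1n\sum_if(i)$. With probability at least $1-\beta$, every query answered $\mathsf{Above}$ has $\bar f\ge\tau$, and every query answered $\mathsf{Below}$ has $\bar f\le3\tau$.

*Proof.* We use a description-length argument, as in adaptive data analysis [DFH+15]. Index the potential auditors by level and checkpoint of creation. There are at most $d2^d\le dQ/2$ of them. Fix one, and fix the randomness of all the others.

Its next query is then determined by its own previous answers. By Lemma 3.4, all its queries lie in a set of at most $Q(Q+1)^R$ functions that does not depend on its sample. By Hoeffding's inequality, the sample mean of one such function differs from $\bar f$ by more than $\tau/2$ with probability at most $2e^{-B\tau^2/8}\le2e^{-2R\Gamma}$. A union bound over functions and auditors gives at most $dQ^2(Q+1)^Re^{-2R\Gamma}\le\beta/2$.

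At most $dQ^2$ noise values are drawn in total. Each exceeds $\tau B/2$ with probability at most $e^{-\tau B/(14R)}\le e^{-\Gamma}$. This contributes at most $\beta/2$.

By Lemma 3.4, Step 1 of Algorithm 1 never applies. So outside these events, each answer compares $\bar f$ with $2\tau$ up to an error of at most $\tau$. ∎

**Lemma 3.7 (Models are learned quickly).** On the event of Lemma 3.6, no list reaches length $K$.

*Proof.* Consider the queries to $A_\ell$ between two resets of $L_\ell$. Level $\ell-1$ is the same at all of them, because any change to it resets $L_\ell$. Let
$$\Phi=\frac1n\sum_i\mathrm{KL}(\mu_i^{\ell-1}\,\|\,\mu_i^\ell)\ge0.$$
After a reset each $\mu_i^\ell$ is uniform, so $\Phi\le\ln q$. New updates to the database do not change $\Phi$.

Put $\lambda=\ln(1+\tau)\in[\tau/2,\tau]$. Appending $(j,\sigma)$ changes the $i$-th divergence by
$$-\lambda\sigma h_j^{\ell-1}(i)+\ln\mathbb E_{z\sim\mu_i^\ell}\big[e^{\lambda\sigma g_j(y_i(j)+z)}\big]\le-\lambda\sigma\big(h_j^{\ell-1}(i)-h_j^\ell(i)\big)+\frac{\lambda^2}8,$$
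by Hoeffding's lemma. The query was answered $\mathsf{Above}$, so $\Phi$ drops by at least $\lambda\tau-\lambda^2/8>\tau^2/3$. Hence fewer than $3\ln q/\tau^2\le K$ pairs are appended. ∎

*Proof of Theorem 3.1.* We start with memory. For each sampled counter, $A_\ell$ stores its net change since the auditor was created. It also stores the value that this net change had at each checkpoint listed in $L_{\ell-1}$ or $L_\ell$. Whenever $A_\ell$ is queried, all listed checkpoints lie within its life. By Remark 3.3 it can evaluate the query. The auditor $A_1$ has seen all updates, so it can also evaluate $h_j^0$.

Each auditor thus stores $B$ indices and $O(BK)$ elements of $\mathbb Z_q$. Each prediction is a rational number with $O(K\log(1/\tau)+\log q)$ bits, so the tests can be done exactly in $\mathrm{poly}(B)$ space.

For privacy, note that $L_d$ is reset at every checkpoint. At checkpoint $j$ all its entries have $s=j$. By Remark 3.3, $H_j^d$ is then a function of $L_d$ and $g_j$ alone. So the outputs depend on the input only through the auditors' answers, and Lemmas 2.2, 3.4 and 3.5 give Item 2.

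For accuracy, condition on the event of Lemma 3.6. By Lemma 3.7, every while loop ends with two answers $\mathsf{Below}$. Hence $|H_j^{\ell-1}-H_j^\ell|\le3\tau$ for all $\ell$ at the end of checkpoint $j$, and $|H_j^d-H_j^0|\le3d\tau\le\gamma$. ∎

### 3.2 From counting queries to CountDistinct

We hash the items into $n$ counters, for geometrically increasing values of $n$, and report the answer at a scale with few collisions.

**Lemma 3.8 (Collisions).** Hash $N$ items into $n$ bins with a $2r$-wise independent function. With probability at least $1-2^{-r}$, at most $4N^2/n+2r$ items share a bin with another item.

*Proof.* Order the items, and let $X$ count those that collide with an earlier item. At most $2X$ items share a bin. Fix $r$ items and an earlier partner for each. These $r$ pairs form a forest on at most $2r$ vertices, so they all collide with probability $n^{-r}$. Therefore $\mathbb E[X(X-1)\cdots(X-r+1)]\le(N^2/n)^r$. Markov's inequality gives $\Pr[X>2N^2/n+r]\le2^{-r}$. ∎

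*Proof of Theorem 1.4.* Let $\kappa=1/\lceil150/\eta\rceil$, $J=\lceil\log_2(T/\kappa)\rceil+1$ and $r=\lceil\log_2(200TJ)\rceil$. Take $B$ from Theorem 3.1 with
$$d=\lceil\log_2T\rceil,\qquad q=2T+1,\qquad\gamma=\kappa^2,\qquad\beta=\frac1{400J}.$$
Let $n_0$ be the least power of two that is at least $2r/\kappa^2$ and at least
$$\big(192\,dB^2T\ln(1/\delta)/\varepsilon^2\big)^{1/3}\ \text{ if }\delta>0,\qquad(12\,dBT/\varepsilon)^{1/2}\ \text{ if }\delta=0.$$
We achieve $\alpha=3n_0$. If $n_0>T$, it suffices to output $0$ throughout, so assume $n_0\le T$.

*The mechanism.* The *scales* are the powers of two from $n_0$ up to the first one that is at least $T/\kappa$. There are at most $J$ of them. The checkpoints are the multiples of $n_0$, so $m\le T/n_0$.

For each scale $n$, draw a $2r$-wise independent hash function from $\mathcal U$ to $[n]$. Apply each update of an item to the counter it hashes to. Identify $\mathbb Z_q$ with $\{-T,\dots,T\}$. Run two independent copies of Algorithm 2 on these counters, one for the predicate "positive" and one for "nonzero". Let $\hat F_n$ and $\hat N_n$ be $n$ times their outputs.

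At a checkpoint, a scale *passes* if $\hat N_n\ge2\kappa n$. Let $n^*$ be the largest passing scale, or $n_0$ if none passes. Output $\hat F_{n^*}$ until the next checkpoint. Before the first checkpoint, output $0$.

*Privacy.* Fix the hash functions. Item-neighbors give neighboring databases at every scale. Summing Item 2 of Theorem 3.1 over both copies and all scales gives pure DP and zCDP with respective parameters
$$\frac{12dmB}{n_0}\le\frac{12dBT}{n_0^2}\qquad\text{and}\qquad\frac{12dmB^2}{n_0^2}\le\frac{12dB^2T}{n_0^3}.$$
The choice of $n_0$ and Lemma 2.1 give $(\varepsilon,\delta)$-DP.

*Accuracy.* With probability at least $0.99$, all copies are accurate, and the bound of Lemma 3.8 holds for the items with nonzero count at every checkpoint and scale. Condition on this and fix a checkpoint. A bin containing at most one such item contributes correctly to both counts. A bin containing $k\ge2$ of them contributes error at most $k$. Since $2r\le\kappa^2n$,
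$$|\hat F_n-F|,\ |\hat N_n-N|\ \le\ 2\kappa^2n+4N^2/n.\tag{1}$$

If $N\le\kappa n$, then $\hat N_n\le(\kappa+6\kappa^2)n$ and the scale fails. If $3\kappa n\le N\le6\kappa n$, then $\hat N_n\ge(3\kappa-146\kappa^2)n$ and the scale passes.

The largest scale has $N\le\kappa n$. It follows that $N\le6\kappa n^*$, since otherwise some larger scale would pass. Also, either $n^*=n_0$ or $N>\kappa n^*$. By (1), the error is at most $146\kappa^2n^*\le\eta N+n_0$. Between checkpoints, $F$ and $N$ move by at most $n_0$. So the error at every time $t$ is at most $\eta N(t)+3n_0$.

*Memory and time.* We store $2J$ copies of Algorithm 2 and $J$ hash functions of $O(r\log T)$ bits each. For our two predicates, the summands in Definition 3.2 are constant on $O(K)$ intervals of $\mathbb Z_q$. So each prediction takes time $\mathrm{poly}(\log T/\eta)$. ∎

### 3.3 Streams with bounded flippancy

For Theorem 1.5 we use two standard facts.

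- **Sparse recovery** [JST11]. There is a linear sketch of $s\cdot\mathrm{polylog}(T/\beta)$ bits with the following guarantee for each fixed count vector. With probability $1-\beta$, it returns the vector if it has at most $s$ nonzero entries, and reports "dense" otherwise.
- **Limited independence** [BR94]. Let $r\ge4$ be even, and let $X$ be a sum of $r$-wise independent $[0,1]$-valued variables with $\mathbb EX=\mu$. Then $\Pr[|X-\mu|\ge A]\le8((r\mu+r^2)/A^2)^{r/2}$.

We may assume $\eta\le1/2$. Let $d=\lceil\log_2T\rceil$, let $C$ be a large constant, and set
$$p=\frac{\eta}{16w},\qquad W=\Big\lceil\frac1p\ln\frac{4(d+1)}\delta\Big\rceil,\qquad\rho=\frac{\varepsilon^2}{64\ln(4/\delta)},\qquad\sigma^2=\frac{2W(d+1)^2}\rho,$$
$$E=C\Big(\sigma\log T+\frac{\log(1/\delta)}{\varepsilon\eta}\Big),\qquad s=\frac{12E}\eta.$$

For each level $k\in\{0,\dots,d\}$, let $V_k\subseteq\mathcal U$ contain each item with probability $2^{-k}$, $r$-wise independently for a large enough $r=O(\log T)$. Let $Z_k[t]$ be binary-tree noise [DNPR10, CSS11]. That is, each dyadic interval gets an independent discrete Gaussian of parameter $\sigma^2$, and $Z_k[t]$ sums these over the dyadic decomposition of $(0,t]$.

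> **Algorithm 3: CountDistinct with flippancy bound $w$**
>
> For each $k$, maintain an $8s$-sparse recovery sketch of the counts in $V_k$, a set $Y_k$ and a blocklist $D_k$. Both sets start empty. Set $a[0]=0$. After update $t$:
> 1. Let $k$ be the least level with $a[t-1]\le2^ks$, or $d$ if there is none.
> 2. Decode sketch $k$, and halt if it is dense. Give $n_t=|\{u\in V_k:c_u(t)\ne0\}|$ to AboveThreshold with threshold $4s$ and privacy parameter $\varepsilon/2$. Halt if it stops.
> 3. Let $Y=\{u\in V_k:c_u(t)>0\}$. Each item of $Y\triangle Y_k$ has an *observed flip* and is added to $D_k$ with probability $p$. Set $Y_k=Y$. Halt if $|D_k|>C(pT+\log(1/\delta))$.
> 4. Output $a[t]=2^k(|Y_k\setminus D_k|+Z_k[t])$.
>
> After halting, output $0$ at all remaining times.

*Proof of Theorem 1.5.* Each level stores a sketch, $O(s+pT+\log(1/\delta))$ items, a hash function and $d+1$ noise values. This gives the memory bound.

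Consider an *ideal* mechanism with exact counts. It first computes all the $a[t]$ without ever halting. It then runs AboveThreshold on $n_1,\dots,n_T$ and zeroes the outputs from the stopping time on.

Algorithm 3 agrees with it unless a sketch fails, AboveThreshold errs by more than $s$, or a blocklist overflows. Each level has at most $T$ observed flips. So, by Lemma 2.3 and a Chernoff bound, these events have total probability at most $\delta/8$ on every stream. It suffices to show that the ideal mechanism is $(\varepsilon,\delta/2)$-DP and accurate, because $\delta/2+(1+e)\delta/8\le\delta$.

*Privacy.* Draw the blocking coins in advance, and let $G_{u,k}$ be the index of the observed flip at which $u$ would first enter $D_k$. Let the neighbors differ in item $u$. Except with probability $\delta/4$, we have $G_{u,k}\le W$ for all $k$. Fix such coins and the sets $V_k$.

The values $a[t]$ and the chosen levels are computed from the noisy increments of $|Y_k\setminus D_k|$ over dyadic intervals, each released when its interval ends. Fix a history of these releases, and hence the sequence of levels. Other items then contribute identically on both streams. The contribution of $u$ to $|Y_k\setminus D_k|$ is a $0/1$ sequence that changes at most $W$ times.

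So for each $k$ and each interval length, the increments on the two streams have squared distance at most $4W$. The total is at most $4W(d+1)^2$. Lemmas 2.4 and 2.1 show that the sequence $a$ is $(\varepsilon/2,\delta/4)$-DP. Given $a$, each $n_t$ has sensitivity one, so AboveThreshold adds $\varepsilon/2$.

*Accuracy.* Let the stream satisfy the promise. With probability at least $0.995$, the following hold for all $k$ and $t$:

- The number of present items in $V_k$ is $(1\pm\eta/8)2^{-k}F(t)\pm E/4$, by the limited-independence bound.
- The number of these with $G_{u,k}\le w$ is at most an $\eta/8$ fraction of them plus $E/8$, by a Chernoff bound.
- $|Z_k[t]|\le E/4$, since discrete Gaussians are subgaussian [CKS20].

A blocked item either has $G_{u,k}\le w$ or is one of at most $\sqrt w\le E/8$ exceptional items. Therefore, for the level $k$ chosen at time $t$,
$$|a[t]-F(t)|\le\tfrac\eta2F(t)+2^kE.$$

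We show by induction that $|a[t]-F(t)|\le\eta F(t)+E$. This is immediate if $k=0$. If $k\ge1$, then
$$2^{k-1}s<a[t-1]\le\tfrac32(F(t)+1)+E\le\tfrac32F(t)+2^{k-2}s.$$
Hence $2^kE\le6F(t)E/s=\eta F(t)/2$, as required.

Finally, either $F(t)\le2(a[t-1]+E)+1\le2.2\cdot2^ks$, or $k=d$ and $F(t)\le2^k$. In both cases $n_t<3s$. So AboveThreshold does not stop unless it errs by more than $s$. Since $E\le\sqrt wP$, the theorem follows. ∎

## 4 Memory lower bound

In this section we prove Theorem 1.6. Let $\mathcal M$ satisfy its assumptions, with $S\ge1$ bits of state and random string $\omega$. Set
$$v=\lfloor w/2\rfloor,\qquad b=\lceil100\alpha\rceil,\qquad n=b\Big\lfloor\frac{T}{2hbv}\Big\rfloor,$$
where $h$ is the least power of two that is at least $(78\,b\ln T)^2/v$. Then $h=\Theta(\alpha^2\log^2T/w)$. For small enough $c$ we have $2hbv\le T$, and hence $n\ge T/(4hv)$.

### 4.1 Streams with a planted item

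The stream has $h$ *blocks*. A block has $n$ *slots*, split into groups of size $b$. Each slot is assigned an independent uniformly random item. The groups are processed one after another, each for $v$ rounds. A round takes $2b$ steps:

1. Draw $p$ uniformly from $[0,1]$, and an independent bit $z\sim\mathrm{Ber}(p)$ for each slot of the group.
2. For each slot in turn, insert its item if $z=1$, and write $\bot$ otherwise. Let $y$ be the last output of $\mathcal M$, divided by $b$ and clipped to $[0,1]$.
3. For each slot in turn, delete its item if $z=1$, and write $\bot$ otherwise.

The stream is padded with $\bot$ to length $T$. The *score* of a slot is the sum of $y(z-p)$ over its $v$ rounds.

For $I\subseteq[h]$, the distribution $\mathcal D_I$ also draws a uniformly random item $u$. In each block $i\in I$, it reassigns one uniformly random slot to $u$. Let $Z_i$ be the score of that slot. Under $\mathcal D_\emptyset$, the item $u$ is independent of the stream. We write $\Pr_I$ and $\mathbb E_I$ for probability and expectation over $\mathcal D_I$ and $\omega$.

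The next two lemmas are the two sides of the standard fingerprinting argument.

**Lemma 4.1 (Accuracy forces correlation).** For each $i$, we have $\mathbb E_{\{i\}}[Z_i]\ge v/(12b)$.

*Proof.* Under $\mathcal D_{\{i\}}$, the slots still hold independent uniform items, and the planted slot is uniform and independent of the stream. It suffices to show that each round satisfies $\mathbb E[y\sum_j(z_j-p)]\ge1/12$, where $j$ ranges over its $b$ slots.

With probability at least $0.99$ all slots hold different items. The stream is then in the likes model, with flippancies at most $w$. For $\bar z=\frac1b\sum_jz_j$, accuracy gives
$$\mathbb E|y-\bar z|\le\mathbb E[\bar z]/10+\alpha/b+0.02\le0.08.$$

Let $G(p)=\mathbb E[y\mid p]$. Since $y$ depends on $p$ only through the bits, differentiation gives $p(1-p)G'(p)=\mathbb E[y\sum_j(z_j-p)\mid p]$. Integrating by parts,
$$\mathbb E\Big[y\sum_j(z_j-p)\Big]=\mathbb E[(2p-1)y]\ge\mathbb E[(2p-1)\bar z]-0.08=\tfrac16-0.08\ge\tfrac1{12}.\qquad∎$$

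**Lemma 4.2 (Privacy limits correlation).** Let $\Lambda=\sqrt{v\ln T}$. For all nonempty $I'\subseteq I$,
$$\Pr_I\Big[\Big|\sum_{i\in I'}Z_i\Big|>\Lambda\sqrt{|I'|}\Big]\le\frac7{T^2}.$$

*Proof.* Turning all entries of the planted slots into $\bot$ gives an item-neighbor. Compute the scores with the original bits, but with the outputs on this neighbor. Given everything except the planted bits, the sum has $v|I'|$ independent centered terms, each in an interval of length at most one. By Hoeffding's inequality the event has probability at most $2/T^2$.

Apply privacy for each fixed outcome of the stream's random choices, and average. On the original stream the probability is at most $(2e+1)/T^2\le7/T^2$. ∎

### 4.2 From the planted item to the memory lower bound

Let $M_i$ be the state of $\mathcal M$ after block $i$. Given $(\omega,u)$, the sequence $M_0,\dots,M_h$ is a Markov chain. Its $i$-th transition law is $P_i(\cdot\mid\omega,M_{i-1})$ if block $i$ is not planted, and $Q_i(\cdot\mid\omega,u,M_{i-1})$ if it is. Define
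$$e_i=\sum_M\big(\sqrt{P_i(M)}-\sqrt{Q_i(M)}\big)^2,$$
which is a function of $(\omega,u,M_{i-1})$.

**Lemma 4.3 (One appearance is forgotten).** For each $i$, we have $\mathbb E_\emptyset[e_i]\le S/n$.

*Proof.* Under $\mathcal D_\emptyset$, the item $u$ is independent of $(\omega,M_{i-1})$. Fix the latter. The average of $Q_i$ over $u$ is $P_i$. Let $U_1,\dots,U_n$ be the items in the slots of a planted block $i$, and let $J$ be the planted slot. These $n+1$ variables are independent, and $u=U_J$ is independent of $J$. Since $e_i\le\mathrm{KL}(Q_i\|P_i)$,
$$\mathbb E_u[e_i]\le\mathrm I(M_i;U_J)\le\mathrm I(M_i;U_J\mid J)=\frac1n\sum_j\mathrm I(M_i;U_j)\le\frac{\mathrm H(M_i)}n\le\frac Sn.\qquad∎$$

Let $\bar Z_i$ be $Z_i$ clipped to $[-\Lambda,\Lambda]$. Let $\psi_i=\psi_i(\omega,u,M_{i-1})$ be the conditional mean of $\bar Z_i$ when a planted block $i$ is run from state $M_{i-1}$. This function can be evaluated under any $\mathcal D_I$. It measures how much the mechanism *would* reveal about $u$ if $u$ appeared next. Put
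$$X_I=\sum_{i\in I}\psi_i,\qquad L=3\sqrt v\ln T.$$

**Lemma 4.4.** For all nonempty $I\subseteq[h]$, we have $\Pr_\emptyset[|X_I|>L\sqrt{|I|}]\le13|I|S/n$.

*Proof.* First work under $\mathcal D_I$. Apply Lemma 4.2 to $I$ and to each of its elements. Except with probability $7(|I|+1)/T^2$, no score is clipped and $|\sum_{i\in I}\bar Z_i|\le\Lambda\sqrt{|I|}$.

The terms $\bar Z_i-\psi_i$ for $i\in I$ are martingale differences, each conditionally confined to an interval of length $2\Lambda$. By the Azuma–Hoeffding inequality, their sum has absolute value at most $2\Lambda\sqrt{|I|\ln T}$, except with probability $2/T^2$. Therefore
$$\Pr_I\big[|X_I|>L\sqrt{|I|}\big]\le16|I|/T^2.$$

This event is determined by $(\omega,u,M_0,\dots,M_h)$. Given $(\omega,u)$, the chains under $\mathcal D_\emptyset$ and $\mathcal D_I$ differ only in the transitions $i\in I$. Apply Lemma A.1 to them, average over $(\omega,u)$, and use Lemma 4.3. Under $\mathcal D_\emptyset$ the event has probability at most $128|I|/T^2+12|I|S/n\le13|I|S/n$. ∎

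*Proof of Theorem 1.6.* The law of $(\omega,u,M_{i-1})$ is the same under $\mathcal D_\emptyset$ and $\mathcal D_{\{i\}}$. Since $|Z_i|\le v$, Lemmas 4.1 and 4.2 give
$$\mathbb E_\emptyset[\psi_i]=\mathbb E_{\{i\}}[\bar Z_i]\ge\frac v{12b}-\frac{7v}{T^2}\ge\frac v{13b}.$$
By the choice of $h$,
$$\mathbb E_\emptyset[X_{[h]}]\ge\frac{hv}{13b}\ge2L\sqrt h.\tag{2}$$

For a dyadic interval $I\subseteq[h]$, let $\bar X_I$ be $X_I$ clipped to $[-L\sqrt{|I|},L\sqrt{|I|}]$. Singletons are never clipped, because $|\psi_i|\le\Lambda\le L$. Writing $I_1,I_2$ for the halves of $I$, telescoping gives
$$X_{[h]}=\bar X_{[h]}+\sum_{I\text{ dyadic},\ |I|\ge2}\big(\bar X_{I_1}+\bar X_{I_2}-\bar X_I\big).$$

Each summand is at most $3L\sqrt{|I|}$, and it vanishes unless one of its three terms is clipped. By Lemma 4.4, that has probability at most $26|I|S/n$. Since $\sum_I|I|^{3/2}\le4h^{3/2}$,
$$\mathbb E_\emptyset[X_{[h]}]\le L\sqrt h\Big(1+\frac{312\,hS}n\Big).$$
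Comparing with (2), we obtain
$$S\ge\frac n{312h}\ge\frac T{1248\,h^2v}=\Omega\Big(\frac{Tw}{\alpha^4\log^4T}\Big).\qquad∎$$

## Appendix A: A change-of-measure inequality

The following lemma is a form of the approximate subadditivity of squared Hellinger distance (compare [Jay09]). We give a direct proof.

**Lemma A.1.** Let $P$ and $Q$ be laws of a finite sequence of finite-valued random variables. Let $P_i$ and $Q_i$ be the conditional laws of the $i$-th variable given the past. Let $e_i=\sum_M(\sqrt{P_i(M)}-\sqrt{Q_i(M)})^2$ and $\theta=\mathbb E_P\sum_ie_i$. Then $P(\mathcal E)\le8Q(\mathcal E)+12\theta$ for every event $\mathcal E$.

*Proof.* Work under $P$, and let $\xi_i=\sqrt{Q_i(M_i)/P_i(M_i)}-1$, where $M_i$ is the $i$-th variable. Given the past, $\xi_i$ has mean $-e_i/2$ and second moment at most $e_i$. By Markov's and Chebyshev's inequalities, each of the events
$$\sum_ie_i>\tfrac14,\qquad\sum_i\xi_i^2>\tfrac14,\qquad\sum_i\big(\xi_i+\tfrac{e_i}2\big)<-\tfrac12$$
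has probability at most $4\theta$.

Outside these events, $|\xi_i|\le1/2$ for all $i$, so
$$\sum_i\ln(1+\xi_i)\ge\sum_i(\xi_i-\xi_i^2)\ge-\tfrac12-\tfrac18-\tfrac14>-1.$$
On such sequences the likelihood ratio $Q/P=\prod_i(1+\xi_i)^2$ exceeds $e^{-2}>1/8$. Summing over those in $\mathcal E$ proves the lemma. ∎
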